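# Almost periodic tori for the NLS on the circle from a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biasco, Massetti and Procesi proved that, after adjusting a convolution potential, every small Gevrey torus of the linear Schrödinger equation on the circle persists under an analytic nonlinearity, with any prescribed Diophantine frequency. We give a short, self-contained proof with no KAM iteration and no tree expansion. The Hamiltonian is deformed by one autonomous quadratic differential equation. One application of the contraction principle yields the required orbit, the potential, and its Lipschitz dependence on the frequency.

## 1. Introduction

### 1.1 The theorem

Fix $0<\theta<1$, $p>1$, $s>0$ and $0\le a<\mathtt a$. Put $\langle j\rangle=\max(1,|j|)$ and

$$b_j=\langle j\rangle^{-p}e^{-a|j|-s\langle j\rangle^\theta}.$$

The phase space consists of the sequences $u\in\mathbb C^{\mathbb Z}$ with finite norm $\sup_j|u_j|/b_j$. We write $\bar B_r$ for its closed ball of radius $r$ and identify $u$ with $\sum_j u_je^{ijx}$. Let

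$$f(x,y)=\sum_{l\ge1}f_l(x)y^l,\qquad |f|_{\mathtt a,R}=\sum_{l\ge1}|f_l|_{\mathtt a}R^l<\infty,\qquad |f_l|_{\mathtt a}=\sup_n|\hat f_l(n)|e^{\mathtt a|n|},$$

with each $f_l$ real. The NLS with nonlinearity $f(x,|u|^2)u$ and convolution potential $V\in\ell^\infty$ has Hamiltonian

$$H_V=\sum_j(j^2+V_j)|u_j|^2+P_f,\qquad P_f=\sum_{l\ge1}\frac1{l+1}\int_{\mathbb T}f_l(x)|u(x)|^{2l+2}\,dx,$$

where $dx$ has total mass one. The Hamiltonian vector field of $H$ is $X_H=(i\,\partial H/\partial\bar u_j)_j$. Write

$$D_\omega=\sum_j\omega_j|u_j|^2,\qquad \mathcal T_I=\{u:\ |u_j|^2=I_j\text{ for all }j\}.$$

Let $\Omega_\gamma$ be the set of $\omega\in\mathbb R^{\mathbb Z}$ with $\sup_j|\omega_j-j^2|\le1/2$ and

$$|\omega\cdot k|>\gamma\prod_n(1+k_n^2\langle n\rangle^2)^{-1}\quad\text{for all finitely supported }k\in\mathbb Z^{\mathbb Z}\setminus\{0\}.\tag{1}$$

This set is empty for $\gamma\ge1$, so we take $0<\gamma<1$. We only consider balls inside the domain of the nonlinearity:

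$$9\kappa^2r^2\le R,\qquad\text{where }\kappa=2^p\sum_{n\in\mathbb Z}\langle n\rangle^{-p}.\tag{2}$$

**Theorem A** (Biasco–Massetti–Procesi [BMP21, Theorem 1]). *There is $\varepsilon_*=\varepsilon_*(\theta,p,s,\mathtt a-a)>0$ with the following property. Suppose that*

$$\frac{|f|_{\mathtt a,R}}{\gamma R}\,r^2\le\varepsilon_*.$$

*Then for all $\omega\in\Omega_\gamma$ and all $I=(I_j)$ with $I_j\ge0$ and $\sqrt I\in\bar B_r$, there are $V\in\ell^\infty$ and an analytic symplectic change of variables $\Phi:\bar B_{2r}\to\bar B_{4r}$ such that*

$$H_V\circ\Phi=D_\omega+N,\qquad X_N=0\ \text{ on }\mathcal T_I.$$

*The potential $V$ is a Lipschitz function of $\omega$.*

Condition (2) is not displayed in the statement in [BMP21], but the proof there uses the stronger condition $32\kappa^2r^2\le R$: it applies Proposition 2.1 of that paper at radius $2\sqrt2\,r$. Some such condition is needed for the statement to make sense. For $f=\delta y/(2R-y)$, the smallness hypothesis holds for any given $r$ once $\delta$ is small, while $P_f$ is undefined at the constant function $\sqrt{2R}$.

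### 1.2 Previous results and proofs

Bourgain [B05] constructed full-dimensional tori for the quintic NLS, with $\theta=1/2$ and two-sided bounds on the actions. Cong, Liu, Shi and Yuan [CLSY18] treated all $\theta\in(0,1)$ and proved long-time stability. Theorem A removes the lower bound on the actions and allows general $x$-dependent nonlinearities. Cong [C24] later reached slower decay for the quintic equation. All these proofs use KAM iterations.

Corsi, Gentile and Procesi [CGP23] constructed almost periodic solutions of the quintic equation with smoother potentials by a tree expansion with cancellations; see also [BCGP24].

The simplest proof of the full Theorem A known to me is the original one. It is a quadratic iteration. Each step solves a triangular system of homological equations, inverts an operator on the counterterms by a Neumann series, and estimates Lie series remainders. Lipschitz norms are carried throughout, and the arithmetic estimates are imported from [BMP20].

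### 1.3 What is new

The contribution of this paper is the proof. We deform the Hamiltonian $D_\omega+G(t)$ by the equation

$$\dot G+AG=\{S_\omega G,G\}.$$

The linear operator $A$ damps the non-resonant terms of order $0$ and $1$ in $|u|^2-I$. Three features make the argument short.

1. The damping rates are independent of $\omega$, and so slow that $S_\omega$ is a *bounded* operator, Lipschitz in $\omega$. Small divisors then enter only through one scalar inequality, the last one in (8).
2. We give the terms of order $0$, $1$ and $\ge2$ the weights $t^4$, $t^2$ and $1$. The whole orbit then solves an equation $G=G_0+B_\omega(G,G)$, with $B_\omega$ bounded and bilinear on one Banach space.
3. The frequency corrections are integrated backwards from $t=\infty$. The counterterm is read off from the initial value of the orbit.

We use only the contraction principle, Cauchy estimates and elementary facts on differential equations in Banach spaces. No result of KAM theory is quoted.

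Sections 2–6 prove Theorem A. Section 7 is a complement. It recovers the existence statement of the abstract normal form theorem [BMP21, Theorem 3], with $(1+\Theta)\varepsilon$ in place of $(1+\Theta)^3\varepsilon$ in the smallness condition. We do not treat the separate results of [BMP21] on partially prescribed potentials and on long-time stability.

**Borrowed ideas.** Counterterms go back to Moser [M67]. The inequality behind Lemma 1 and the expansion in $|u|^2-I$ are due to Bourgain [B05]; see also [CLSY18, BMP20]. The majorant norm (3) and the boundedness of the expansion in that norm come from [BMP21]. We reprove what we need.

Normalizing by a differential equation is Treschev's continuous averaging [T23], which Chernyshev [Ch26] applied to the Siegel–Brjuno theorem. In [T23] every non-resonant term is damped at rate $|\omega\cdot k|$, and the general lower bound for the radius of analyticity tends to zero with time. Slow elimination is the idea of Rüssmann [R10] and Pöschel [P11]. Viewing KAM theory as a stable manifold problem is familiar from renormalization [K99]. Our fixed point equation is of Lyapunov–Perron type, with a shrinking weight as in abstract Cauchy–Kovalevskaya theorems. Alazard and Shao [AS23] gave different fixed point proofs of finite-dimensional KAM theorems, using paradifferential calculus.

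## 2. Reduction to a counterterm theorem

Fix numbers $\rho_j>0$ with $\sum_j\langle j\rangle^2\rho_j^2<\infty$. Put $|u|_\rho=\sup_j|u_j|/\rho_j$ and $U_q=\{u:|u|_\rho<q\}$.

A *monomial* is $m=u^\alpha\bar u^\beta$, where $\alpha,\beta\in\mathbb N^{\mathbb Z}$ are finitely supported and $|\alpha|=|\beta|\ge1$. On integer vectors, $|\cdot|$ is the $\ell^1$ norm. To $m$ we attach

$$m_j=\alpha_j+\beta_j,\qquad |m|=\sum_jm_j,\qquad k=\alpha-\beta,\qquad \pi=\sum_nnk_n,\qquad m(\rho)=\prod_n\rho_n^{m_n}.$$

For each $j$ with $m_j>0$ we set

$$E_j(m)=2+\sum_nm_n\langle n\rangle^\theta-2\langle j\rangle^\theta+|\pi|,\qquad w_j^\sigma(m)=\frac{m(\rho)}{\rho_j^2}\,e^{\sigma E_j(m)}.$$

A *Hamiltonian* is a series $H=\sum_mH_m\,m$ with $H_{\bar m}=\overline{H_m}$. Its norm is

$$|H|_\sigma=\sup_j\sum_mm_j\,w_j^\sigma(m)\,|H_m|.\tag{3}$$

**Theorem B.** *Let $0<\sigma_0\le1$. There are $\varepsilon_0,C>0$, depending only on $\theta$ and $\sigma_0$, with the following property. Suppose that $0\le I_j\le\rho_j^2/4$ for all $j$, and that $\varepsilon:=|P|_{\sigma_0}/\gamma\le\varepsilon_0$. Then for every $\omega\in\Omega_\gamma$ there are a real $\lambda\in\ell^\infty$ and an analytic symplectic change of variables $\Phi:U_{3/4}\to U_1$ such that*

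$$(D_{\omega+\lambda}+P)\circ\Phi=D_\omega+N,\qquad X_N=0\ \text{ on }\mathcal T_I.$$

*Moreover,*

$$|\Phi(u)-u|_\rho\le C\varepsilon,\qquad|\lambda|_\infty\le C\gamma\varepsilon,\qquad|\lambda(\omega)-\lambda(\omega')|_\infty\le C\varepsilon^2|\omega-\omega'|_\infty.$$

**Proof of Theorem A from Theorem B.** In this proof, constants depend on $\theta,p,s,\mathtt a-a$. Take

$$\rho_j=3rb_j,\qquad\sigma_0=\min\{1,\ s,\ (\mathtt a-a)/2\},\qquad g_n=b_ne^{\sigma_0\langle n\rangle^\theta}.$$

The function $a|n|+(s-\sigma_0)\langle n\rangle^\theta$ is subadditive, and $\langle j\rangle^p\le2^{p-1}(\langle n\rangle^p+\langle j-n\rangle^p)$. Hence $g*g\le\kappa g$. We also have

$$w_j^{\sigma_0}(m)=e^{\sigma_0(2+|\pi|)}(3r)^{|m|-2}\,m(g)\,g_j^{-2},\qquad|\hat f_l(-\pi)|\,e^{\sigma_0|\pi|}\le C|f_l|_{\mathtt a}\,g_\pi.$$

The $l$-th term of $P_f$ is

$$\frac1{l+1}\sum_{n_1,\dots,n_{2l+2}}\hat f_l(-\pi)\,u_{n_1}\bar u_{n_2}\cdots u_{n_{2l+1}}\bar u_{n_{2l+2}}.$$

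The factor $m_j$ in (3) counts which of the $2l+2$ indices equal $j$. Fix one index to be $j$ and sum over the others. Since $g$ is even, this sum is a convolution, and (2) gives

$$|P_f|_{\sigma_0}\le C\sum_{l\ge1}|f_l|_{\mathtt a}(3r)^{2l}\sup_j\frac{(g^{*(2l+2)})_j}{g_j}\le C\sum_{l\ge1}|f_l|_{\mathtt a}(3\kappa r)^{2l}\le C\,|f|_{\mathtt a,R}\frac{r^2}R.$$

Also $I_j\le\rho_j^2/9$, $\bar B_{2r}\subset U_{3/4}$ and $U_1\subset\bar B_{4r}$. So Theorem B applies when $\varepsilon_*$ is small, and we take $V_j=\omega_j-j^2+\lambda_j(\omega)$. ∎

We now prove Theorem B. In Sections 3–6, $C$ denotes constants depending only on $\theta$ and $\sigma_0$.

## 3. Small divisors

Define the *damping rates* by $d_0=0$ and, for $k\ne0$,

$$d_k=\frac{\delta_k^2}{|k|},\qquad\delta_k=\min\Big\{1,\ \inf_{\omega\in\Omega_\gamma}\frac{|\omega\cdot k|}\gamma\Big\}.$$

They do not depend on $\omega$, and $d_{-k}=d_k\le1$. For $k\ne0$ and $\omega,\omega'\in\Omega_\gamma$, the definition gives

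$$\Big|\frac{d_k}{\omega\cdot k}\Big|\le\frac1\gamma,\qquad\Big|\frac{d_k}{\omega\cdot k}-\frac{d_k}{\omega'\cdot k}\Big|\le\frac{|\omega-\omega'|_\infty}{\gamma^2}.\tag{4}$$

**Lemma 1.** *Let $m_j>0$ and $E=E_j(m)$. Then*

$$E\ge\max\{2,(1-\theta)|m|\},\qquad\text{and}\qquad d_k\ge\exp\big(-CE^{1/(1+\theta/2)}\big)\ \text{ if }k\ne0.\tag{5}$$

**Proof.** List the indices of the factors of $m$, with multiplicity, so that $|n_1|\ge|n_2|\ge\cdots$. Put $x_l=\langle n_l\rangle$. Let $\chi_l=1$ for a factor $u_{n_l}$ and $\chi_l=-1$ for a factor $\bar u_{n_l}$.

Since $\pi=\sum_l\chi_ln_l$, we have $x_1\le x_2+|\pi|+\sum_{l\ge3}x_l$. By concavity,

$$x_1^\theta\le x_2^\theta+\theta x_2^{\theta-1}\Big(|\pi|+\sum_{l\ge3}x_l\Big)\le x_2^\theta+\theta\Big(|\pi|+\sum_{l\ge3}x_l^\theta\Big).$$

As $\langle j\rangle\le x_1$, it follows that

$$E\ge2+(1-\theta)\Big(|\pi|+\sum_{l\ge3}x_l^\theta\Big).\tag{6}$$

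This proves the first claim. It also shows that $|m|$, $|k|$, $|\pi|$ and all $x_l$ with $l\ge3$ are at most $E^C$.

Now let $k\ne0$. If $|\sum_l\chi_ln_l^2|\ge|m|$, then $|\omega\cdot k|\ge|m|/2\ge1$ on $\Omega_\gamma$. In that case $d_k=1/|k|\ge E^{-C}$, which suffices.

Otherwise, we claim that $\langle n\rangle\le E^C$ on the support of $k$. This is clear if $n_1=n_2$ and $\chi_1=-\chi_2$, because the first two factors then cancel in $k$. The remaining cases are: equal signs; opposite signs with $|n_1|>|n_2|$; and opposite signs with $n_1=-n_2$. In each of them

$$|n_1|\le|\chi_1n_1^2+\chi_2n_2^2|+|\chi_1n_1+\chi_2n_2|\le|m|+|\pi|+2\sum_{l\ge3}x_l^2\le E^C,$$

which proves the claim.

Put $L=E^{1/(1+\theta)}$. The support of $k$ has at most $2L+1$ points with $|n|\le L$. By (6), it has at most $2+CE/L^\theta=2+CL$ other points. So $\prod_n(1+k_n^2\langle n\rangle^2)$ has at most $CL$ factors different from $1$, each at most $E^C$. By (1), $d_k\ge\exp(-CL\log E)$, which implies (5). ∎

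Now set

$$\sigma(t)=(\log t)^{-\theta/4},\qquad W(t)=t^2.\tag{7}$$

Choose $T=T(\theta,\sigma_0)\ge5$ so large that, for all $t\ge T$,

$$\sigma(t)\le\sigma_0,\qquad\frac1{W(t)}\le|\sigma'(t)|,\qquad\frac4t\le d_k+\frac12|\sigma'(t)|\,E_j(m)\quad(k\ne0,\ m_j>0).\tag{8}$$

The last requirement can be met for the following reason. If $d_k<4/t$, then Lemma 1 gives $E_j(m)\ge(C^{-1}\log(t/4))^{1+\theta/2}$. On the other hand, $t|\sigma'(t)|=\frac\theta4(\log t)^{-1-\theta/4}$. The product of these two quantities exceeds $8$ for large $t$.

## 4. Brackets and the order of vanishing on the torus

A *path* is a Hamiltonian $F$ whose coefficients $F_m(t)$ are continuous functions on $[T,\infty)$. For $\nu\in\{0,1\}$ put

$$[F]_{j,m}=\sup_{t\ge T}w_j^{\sigma(t)}(m)|F_m(t)|,\qquad\|F\|_\nu=\sup_j\sum_m\frac{m_j}{|m|^\nu}\,[F]_{j,m}.$$

The paths with $\|F\|_\nu<\infty$ form a Banach space. A constant path satisfies $\|P\|_0\le|P|_{\sigma_0}$, because $E_j(m)>0$.

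The proofs of the next two lemmas bound the sum of the moduli of all contributions, taking the supremum in $t$ term by term. Thus all the coefficient series involved converge normally in $t$, and linear or bilinear identities extend from monomials to paths.

Our Poisson bracket is

$$\{F,G\}=dF[X_G]=i\sum_n\big(\partial_{u_n}F\,\partial_{\bar u_n}G-\partial_{\bar u_n}F\,\partial_{u_n}G\big).$$

In particular $\{m,D_\omega\}=i(\omega\cdot k)\,m$.

**Lemma 2.** $\|\{F,G\}\|_1\le2\|F\|_0\|G\|_0$.

**Proof.** The bracket $\{m,m'\}$ is a sum over $n$ of the monomials $m''=mm'/|u_n|^2$, with coefficients of modulus at most $m_nm'_n$. Since all degrees are at least $2$,

$$\frac{m''_j}{|m''|}\le\frac{m_j}{|m|}+\frac{m'_j}{|m'|}.$$

If $m_j>0$, the triangle inequality for $\pi$ gives $w_j^\sigma(m'')\le w_j^\sigma(m)\,w_n^\sigma(m')$. So the term $m_j/|m|$ contributes at most

$$\sum_mm_j[F]_{j,m}\sum_n\frac{m_n}{|m|}\sum_{m'}m'_n[G]_{n,m'}\le\|F\|_0\|G\|_0.$$

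The other term is symmetric. ∎

Put $y_n=|u_n|^2-I_n$. Write a monomial as $m=z_k\prod_n|u_n|^{2h_n}$, where $h_n=\min(\alpha_n,\beta_n)$. The factor $z_k$ depends only on $k$, and $z_0=1$. Substitute $|u_n|^2=I_n+y_n$, and let $m^{(0)},m^{(1)},m^{(2)}$ be the parts of order $0$, $1$ and $\ge2$ in $y$. With $e_n$ the $n$-th unit vector,

$$m^{(0)}=I^hz_k,\qquad m^{(1)}=\sum_nh_nI^{h-e_n}|u_n|^2z_k-|h|\,I^hz_k,\qquad m^{(2)}=m-m^{(0)}-m^{(1)}.\tag{9}$$

This defines three complementary projections $F\mapsto F^{(c)}$, each of which preserves $k$. Additive constants arise only for $k=0$, and we always discard them.

**Lemma 3.**

*(a) $\|F^{(c)}\|_\nu\le4\|F\|_\nu$ for $c\in\{0,1,2\}$ and $\nu\in\{0,1\}$.*

*(b) If $\|F\|_0,\|G\|_0<\infty$, $c'\le1$ and $c<c'+c''-1$, then $\{F^{(c')},G^{(c'')}\}^{(c)}=0$.*

**Proof.** (a) Each term of $m^{(0)}$ and $m^{(1)}$ in (9) arises from $m$ by replacing $l$ factors $|u_n|^2$ by $I_n$, where $l=|h|$ or $l=|h|-1$. This replacement increases neither $m_j$ nor $E_j$. It multiplies the value at $\rho$ by at most $4^{-l}$. Since the remaining degree is at least $2$, it multiplies $1/|m|$ by at most $1+l\le2^l$.

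So the first projection has norm at most $1$. The second has norm at most $\max_h|h|(2^{1-|h|}+2^{-|h|})=3/2$. The third therefore has norm at most $7/2$.

(b) Let $J$ be the ideal generated by the $y_n$ in the ring of polynomials in $u,\bar u$. The products $z_ky^h$ form a basis of this ring, and $J^c$ is spanned by those with $|h|\ge c$. Hence the $c$-th projection maps into $J^c$, and for $c\le1$ it annihilates $J^{c+1}$. Since $\{y_n,y_{n'}\}=0$, the Leibniz rule gives $\{J^{c'},J^{c''}\}\subset J^{c'+c''-1}$. This proves (b) for monomials, and hence for paths. ∎

For paths with $\|F\|_\nu<\infty$, define

$$|\!|\!|F|\!|\!|_\nu=\|W^2F^{(0)}\|_\nu+\|WF^{(1)}\|_\nu+\|F^{(2)}\|_\nu.$$

Let $Y$ be the space of paths with $|\!|\!|F|\!|\!|_0<\infty$. It is complete: by Lemma 3(a), the map $F\mapsto\sum_cW^{2-c}F^{(c)}$ is an isomorphism from $Y$ onto the space normed by $\|\cdot\|_0$.

In these norms the bracket gains a factor $W$.

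**Lemma 4.** *If $F,G\in Y$ and $F^{(2)}=0$, then*

$$|\!|\!|W\{F,G\}|\!|\!|_1\le24\,|\!|\!|F|\!|\!|_0\,|\!|\!|G|\!|\!|_0.$$

**Proof.** By Lemma 3(b), only the terms $\{F^{(c')},G^{(c'')}\}^{(c)}$ with $c\ge c'+c''-1$ occur. For these terms, $W\cdot W^{2-c}\le W^{2-c'}W^{2-c''}$. Apply Lemmas 3(a) and 2, and sum over $c,c',c''$. ∎

## 5. The contraction

Define linear operators $A$ and $S_\omega$ on Hamiltonians by

$$(AG)_m=d_k\,\big(G^{(0)}+G^{(1)}\big)_m,\qquad(S_\omega G)_m=\frac{i}{\omega\cdot k}\,(AG)_m,$$

with $(S_\omega G)_m=0$ when $k=0$. Both preserve the reality condition and commute with the three projections. We have $(S_\omega G)^{(2)}=0$. By (4), the operator norms on $Y$ satisfy

$$\|S_\omega\|\le\gamma^{-1},\qquad\|S_\omega-S_{\omega'}\|\le\gamma^{-2}|\omega-\omega'|_\infty.\tag{10}$$

Since $\{D_\omega,S_\omega G\}=AG$, the equation $\dot G+AG=\{S_\omega G,G\}$ is the same as

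$$\dot G+\{D_\omega+G,\ S_\omega G\}=0.\tag{11}$$

We first solve the linear problem. Integration in time uses up the factor $W$ gained in Lemma 4, and recovers the factor $|m|$ lost in Lemma 2.

**Lemma 5.** *Let $|P|_{\sigma_0}<\infty$ and $|\!|\!|WF|\!|\!|_1<\infty$. There are $G=\mathcal L(P,F)\in Y$ and a real $\lambda\in\ell^\infty$, both linear in $(P,F)$, such that*

$$\dot G+AG=F\ \text{ coefficientwise},\qquad G(T)=P+D_\lambda,$$

$$|\!|\!|G|\!|\!|_0+|\lambda|_\infty\le C\big(|P|_{\sigma_0}+|\!|\!|WF|\!|\!|_1\big).$$

**Proof.** We define each coefficient $G_m^{(c)}$ separately.

*Forward case: $k\ne0$ or $c=2$.* Put $d=d_k$ if $c\le1$, and $d=0$ if $c=2$. Set

$$G_m^{(c)}(t)=e^{-d(t-T)}P_m^{(c)}+\int_T^te^{-d(t-\tau)}F_m^{(c)}(\tau)\,d\tau.$$

Fix $j$ with $m_j>0$. Write $E=E_j(m)$ and $v(t)=W(t)^{2-c}\,w_j^{\sigma(t)}(m)$. Then

$$\frac{v'}v-d=\frac{4-2c}t-|\sigma'|E-d\le-\frac12|\sigma'|E.$$

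For $c=2$ this is trivial, and for $c\le1$ it is the last inequality in (8). Consequently

$$v(t)\,e^{-d(t-\tau)}\le v(\tau)\,e^{-E(\sigma(\tau)-\sigma(t))/2}\qquad(T\le\tau\le t).$$

Using $1/W\le|\sigma'|$, we obtain

$$v(t)|G_m^{(c)}(t)|\le v(T)|P_m^{(c)}|+[W^{3-c}F^{(c)}]_{j,m}\int_T^t|\sigma'(\tau)|\,e^{-E(\sigma(\tau)-\sigma(t))/2}\,d\tau.$$

The integral is at most $2/E$, which is at most $C/|m|$ by Lemma 1. Thus

$$[W^{2-c}G^{(c)}]_{j,m}\le W(T)^2\,[P^{(c)}]_{j,m}+\frac C{|m|}\,[W^{3-c}F^{(c)}]_{j,m}.\tag{12}$$

*Backward case: $k=0$ and $c\le1$.* By (9), the only non-constant terms here have $c=1$ and $m=|u_j|^2$ for some $j$. For these, set

$$G_m^{(1)}(t)=-\int_t^\infty F_m^{(1)}(\tau)\,d\tau.$$

Here $|m|=2$ and $w_j^{\sigma(t)}(m)=e^{2\sigma(t)}\in[1,e^2]$. Also $W(t)\int_t^\infty W^{-2}\le\int_T^\infty W^{-1}\le1$. So (12) holds again.

For each $c$, the operations just used depend on $m$ only through $k$. Hence the series $G^{(c)}$ we have defined does lie in the range of the $c$-th projection. Therefore $G=\sum_cG^{(c)}$ solves the equation.

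Multiply (12) by $m_j$ and sum over $m$. With Lemma 3(a) applied to $P$, this gives the bound on $G$. Finally, only the backward case contributes to $G(T)-P$. So $G(T)-P=D_\lambda$, where

$$\lambda_j=G^{(1)}_{|u_j|^2}(T)-P^{(1)}_{|u_j|^2}\in\mathbb R,$$

and the bound on $\lambda$ follows. ∎

Now let $P$ be as in Theorem B. Put

$$G_0=\mathcal L(P,0),\qquad B_\omega(F,G)=\mathcal L\big(0,\{S_\omega F,G\}\big).$$

By Lemmas 4 and 5 and by (10), $B_\omega$ is a bounded bilinear map on $Y$. For some $C_1=C_1(\theta,\sigma_0)\ge1$,

$$|\!|\!|G_0|\!|\!|_0\le C_1\gamma\varepsilon,\qquad\|B_\omega\|\le\frac{C_1}\gamma,\qquad\|B_\omega-B_{\omega'}\|\le\frac{C_1}{\gamma^2}|\omega-\omega'|_\infty.$$

If $8C_1^2\varepsilon\le1$, the map

$$G\longmapsto G_0+B_\omega(G,G)$$

sends the closed ball of radius $2C_1\gamma\varepsilon$ in $Y$ into itself, with Lipschitz constant at most $1/2$. Its fixed point $G_\omega$ solves (11). By Lemma 5,

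$$G_\omega(T)=P+D_{\lambda(\omega)},\qquad|\lambda(\omega)|_\infty\le C\gamma\varepsilon.$$

Neither $Y$ nor $G_0$ depends on $\omega$. Subtracting the two fixed point equations therefore gives

$$|\!|\!|G_\omega-G_{\omega'}|\!|\!|_0\le2\|B_\omega-B_{\omega'}\|\,(2C_1\gamma\varepsilon)^2\le C\varepsilon^2|\omega-\omega'|_\infty.$$

Evaluating at $t=T$ gives the Lipschitz bound for $\lambda$.

## 6. The change of variables

Fix $\omega$, and write $G=G_\omega$ and $S=S_\omega G$. To obtain analyticity, we let $u$ and $\bar u$ be independent complex variables, each ranging over $U_q$.

**Regularity.** We have $w_j^\sigma(m)\ge m(\rho)\rho_j^{-2}$, $\sum_jm_j=|m|$ and $|m|(7/8)^{|m|-1}\le C$. So every path $F$ satisfies

$$\sum_m\sup_t|F_m(t)|\,m(\rho)\le\|F\|_1\sum_j\rho_j^2,\qquad\sup_t\,\sup_{U_{7/8}}|X_{F(t)}|_\rho\le C\|F\|_1.\tag{13}$$

The equation $\dot G=-AG+\{S,G\}$ shows that $\|\dot G\|_1<\infty$, and hence also $\|\dot S\|_1<\infty$. Moreover $\|WS\|_0\le C\varepsilon$, by (10) and because $S^{(2)}=0$.

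By (13) and Cauchy estimates, $G(t,u)$ is of class $C^1$. The field $X_{S(t)}$ is analytic on $U_{7/8}$, Lipschitz in $t$, and bounded by $C\varepsilon t^{-2}$. Its differential obeys the same bound on $U_{13/16}$.

**The flow.** These bounds are integrable on $[T,\infty)$. Let $\varepsilon_0$ be small, $v\in U_{3/4}$ and $t_0\in[T,\infty]$. Then the Picard iterates for

$$u(t)=v+\int_{t_0}^tX_{S(\tau)}(u(\tau))\,d\tau$$

converge uniformly in $t\in[T,\infty]$ and in $v$. The solution is analytic in $v$ and satisfies $|u(t)-v|_\rho\le C\varepsilon$.

Put $\Phi_{t_0}(v)=u(T)$ and $\Phi=\Phi_\infty$. For finite $t$, the map $\Phi_t$ is a flow map of a real Hamiltonian, so it is real and symplectic. By Gronwall's inequality, $\Phi_t\to\Phi$ uniformly on $U_{3/4}$. By Cauchy estimates the differentials converge too, so $\Phi$ is symplectic. The flow from $T$ to $\infty$ provides its inverse.

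**The conjugacy.** Since $\sum_j\langle j\rangle^2\rho_j^2<\infty$, the quadratic form $D_\omega$ is bounded. So the chain rule applies, and (11) says that $(D_\omega+G(t))(u(t))$ is constant. Thus

$$(D_{\omega+\lambda}+P)\circ\Phi_t=D_\omega+G(t)\qquad(T\le t<\infty).$$

Put $N=(D_{\omega+\lambda}+P)\circ\Phi-D_\omega$. Letting $t\to\infty$ shows that $X_{G(t)}\to X_N$ componentwise on $U_{3/4}$. In particular $X_N$ is bounded there.

Let $u\in\mathcal T_I$. Each $m^{(2)}$ lies in $J^2$ up to a constant, so $X_{G^{(2)}(t)}(u)=0$. By (13), the fields of $G^{(0)}(t)$ and $G^{(1)}(t)$ at $u$ are $O(t^{-4})$ and $O(t^{-2})$. Hence $X_N(u)=0$.

This proves Theorem B, and with it Theorem A. ∎

## 7. Complement: a normal form that is not small

This section is not needed for Theorem A. Fix $\eta\ge0$ and $1/2<q<1$, and multiply all weights $w_j^\sigma(m)$ by $e^{\eta|\pi|}$. For objects depending on $\omega\in\Omega_\gamma$, the *Lipschitz norm* is the supremum of the norm plus $\gamma$ times the Lipschitz constant. Constants may now also depend on $q$.

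**Theorem C.** *Let $0\le I_j\le\rho_j^2/4$. Let $P$ and $Z=Z^{(2)}$ have Lipschitz norms $\gamma\varepsilon$ and $\gamma\Theta$ with respect to $|\cdot|_{\sigma_0}$. If $(1+\Theta)\varepsilon\le\varepsilon_0(\theta,\sigma_0,q)$, then for each $\omega\in\Omega_\gamma$ there are a real $\lambda\in\ell^\infty$ and an analytic symplectic $\Phi:U_q\to U_1$ such that*

$$(D_{\omega+\lambda}+Z+P)\circ\Phi=D_\omega+N,\qquad N=N^{(2)}.$$

*The map $\Phi$ is $C(1+\Theta)\varepsilon$-close to the identity. The Lipschitz norm of $\lambda$ is at most $C\gamma(1+\Theta)\varepsilon$, and that of $N$ with respect to $|\cdot|_0$ is finite.*

**Proof.** The factor $e^{\eta|\pi|}$ is at least $1$, submultiplicative, and depends only on $k$. So it affects none of the lemmas.

Take $W=Kt^2$ with $K\ge1$. Lemma 4 is unchanged. Now $1/W\le|\sigma'|/K$ and $\int_T^\infty W^{-1}\le1/K$, so the proof of Lemma 5 gives

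$$|\!|\!|G|\!|\!|_0\le C\big(K^2|P|_{\sigma_0}+K^{-1}|\!|\!|WF|\!|\!|_1\big),\qquad|\lambda|_\infty\le C\big(|P|_{\sigma_0}+K^{-1}|\!|\!|G|\!|\!|_0\big).\tag{14}$$

Thus $G_0$ and $B_\omega$ have Lipschitz norms at most $C_1K^2\gamma\varepsilon$ and $C_1/(K\gamma)$, for some $C_1\ge1$. Since $AZ=0$ and $S_\omega Z=0$, the path $Z+G$ solves (11) whenever

$$G=G_0+B_\omega(G,Z+G).$$

Choose $K=4C_1(1+\Theta)$, and assume $16C_1^2K\varepsilon\le1$. On the ball of radius $2C_1K^2\gamma\varepsilon$, the right side has Lipschitz constant in $G$ at most

$$C_1\Theta/K+4C_1^2K\varepsilon\le1/2.$$

It therefore maps the ball into itself. For fixed $G$ in the ball, it is $CK^2\varepsilon$-Lipschitz in $\omega$. So the fixed point has Lipschitz norm at most $CK^2\gamma\varepsilon$. By (14) and linearity, $\lambda$ has Lipschitz norm at most $CK\gamma\varepsilon$.

The field $X_{S(t)}$ is bounded by $CK\varepsilon t^{-2}$ on $U_{(1+q)/2}$, so Section 6 produces $\Phi$ on $U_q$. Since $\|W\dot G^{(2)}\|_1<\infty$, the coefficients of $G^{(2)}(t)$ converge as $t\to\infty$. Dominated convergence gives $N=Z+G^{(2)}(\infty)$ and $N=N^{(2)}$. Fatou's lemma bounds its Lipschitz norm. ∎

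To compare with [BMP21, Theorem 3], use that theorem's parameters $r_0,s_0,\eta_0,\sigma$. Take $\rho_j=r_0b_j$ with $s=s_0+\sigma$, and put $\eta=\eta_0-\sigma$ and $\sigma_0=\sigma$. Choose $q$ so that $qr_0$ exceeds the final radius there. Then $|\cdot|_{\sigma_0}$ and $|\cdot|_0$ are the initial and final norms of that theorem, up to factors $2e^{2\sigma}$ and $2$.

Theorem C thus gives the conjugacy in that theorem, up to an additive constant, with the same bound on the counterterm. It requires smallness of $(1+\Theta)\varepsilon$ instead of $(1+\Theta)^3\varepsilon$. We do not address the uniqueness of the counterterm asserted there.
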